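\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cS}{{\cal S}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Vb}{V_{\rm b}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\res}{res}

\title{The Elliptic Painlev\'e--van Diejen Correspondence\\ as a Sum of Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noumi, Ruijsenaars and Yamada proved that a specialization of the Lax equation for Sakai's elliptic Painlev\'e equation is gauge equivalent to the eigenvalue equation of van Diejen's 8-coupling $BC_1$ operator. We give a short proof. The three summands of the additive Lax coefficient, van Diejen's potential and the eigenvalue all arise from the residues of one elliptic function, and the correspondence says that these residues add up to zero.
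\end{abstract}

\noindent{\it Key words:} Painlev\'e--Calogero correspondence; elliptic Painlev\'e equation; van Diejen operator; theta function identities

\noindent{\it Mathematics Subject Classification:} 39A06; 33E05

\section{Introduction}\label{s1}

The linear problem attached to the sixth Painlev\'e equation can be specialized to the Heun equation, which is the eigenvalue equation of the elliptic $BC_1$ Calogero Hamiltonian. This is one aspect of the Painlev\'e--Calogero correspondence~\cite{LO,Taka}. Takemura~\cite{Take} found analogous links between $q$-Painlev\'e equations and degenerations of van Diejen's difference operator~\cite{vD}. The undegenerate operator was expected to be related in the same way to Sakai's elliptic Painlev\'e equation~\cite{Sakai}. Noumi, Ruijsenaars and Yamada~\cite{NRY} established this, using the Lax equation of~\cite{NTY,Y17}.

Their proof, the only one we know of, rewrites every ingredient of the Lax equation in the variables of the Hamiltonian. It then shows that the resulting additive term is elliptic, removes its spurious poles family by family, and computes the remaining residues for comparison with van Diejen's potential. The eigenvalue emerges as an undetermined constant, which is examined afterwards. In this article we replace the analysis of the additive term by one application of the residue theorem in an auxiliary variable. Each term of the desired identity, including the eigenvalue, is read off from the function~\eqref{Phi} below.

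The statement is due to~\cite{NRY}, and so are the specialization, the divisor $P$ and the gauge condition. The splitting~\eqref{S3K} and an evaluation equivalent to~\eqref{E} occur in the supplementary Section~4 of that paper. Summing the residues of a quotient of theta functions is a classical device~\cite[Chapter~XX]{WW}. Komori, Noumi and Shiraishi~\cite[Section~3]{KNS} used identities of this type to prove kernel identities for van Diejen's operator, and theirs is the closest method to ours; see also Section~\ref{s4}. What we add is the observation that the whole correspondence is one such identity. We use only the definitions of the two equations and basic facts about elliptic functions.

We now fix notation, following~\cite{NRY} as far as possible. Put
\begin{gather}\label{var}
p={\rm e}^{-2ra_+},\qquad q={\rm e}^{-2ra_-},\qquad k=pq^2,\qquad z=\sqrt{pq}\,{\rm e}^{2\ii rx},\qquad z^*=k/qz,
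\end{gather}
where $|p|,|q|<1$, $\sqrt p={\rm e}^{-ra_+}$ and $\sqrt q={\rm e}^{-ra_-}$. The maps $x\mapsto x+\ii a_+$, $x\mapsto x+\ii a_-$ and $x\mapsto-x$ send $z$ to $pz$, $qz$ and $z^*$. Accordingly, a meromorphic function of $z\in\C^*$ is called elliptic if it is invariant under $z\mapsto pz$, and even if it is invariant under $z\mapsto z^*$. Congruence of points is meant modulo~$p^\Z$. The theta function
\[
[z]=\prod_{m\ge0}(1-zp^m)(1-p^{m+1}/z)
\]
has simple zeros on $p^\Z$, no other zeros, and satisfies
\begin{gather}\label{th}
[pz]=[1/z]=-z^{-1}[z],\qquad [p/z]=[z].
\end{gather}
We also need the even function $R_+(x)=[\sqrt p\,{\rm e}^{2\ii rx}]$ of $x$, and the abbreviation
\[
\br zc=[z/c][z^*/c].
\]

For $\gamma=(\gamma_0,\dots,\gamma_7)\in\C^8$, van Diejen's operator in the form of~\cite{R15,NRY} is
\begin{gather*}
A_+(\gamma;x)=V(\gamma;x)\,{\rm e}^{-\ii a_-{\rm d}/{\rm d}x}+V(\gamma;-x)\,{\rm e}^{\ii a_-{\rm d}/{\rm d}x}+\Vb(\gamma;x),\\
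V(\gamma;x)=\frac{\prod_{\mu=0}^7R_+(x-\ii\gamma_\mu-\ii a_-/2)}{R_+(2x+\ii a_+/2)\,R_+(2x+\ii a_+/2-\ii a_-)}.
\end{gather*}
The potential $\Vb$ is defined up to an additive constant as follows~\cite{RR,NRY}. It is even and elliptic, and its poles are at most simple and located at $\pm x_n$, where
\[
x_n=\omega_n-\ii a_-/2,\qquad (\omega_0,\omega_1,\omega_2,\omega_3)=(0,\ \pi/2r,\ \ii a_+/2,\ \ii a_+/2+\pi/2r).
\]
Its residue at $x_n$ is
\begin{gather}\label{rhon}
\frac{\rho\,\delta_n\prod_\mu R_+(\ii\gamma_\mu+\omega_n)}{2R_+(\ii a_-+\ii a_+/2)},\qquad
\rho=\lim_{x\to0}\frac{x}{R_+(x+\ii a_+/2)},
\end{gather}
with $\delta_0=\delta_1=1$ and $\delta_2=\delta_3=p\exp(-r\sum_\mu\gamma_\mu)$. In the variable $z$, the points $x=-x_n$ become
\[
(c_0,c_1,c_2,c_3)=(q\sqrt p,\ -q\sqrt p,\ q,\ -q).
\]
These represent the four zeros of $[k/z^2]$.

The Lax equation~\cite[equation~(4.4) with $N=3$]{Y17} involves nonzero parameters $a_j$, $b_j$ ($j=1,\dots,4$), $C$, $\lambda$, $\xi_1$, $\xi_2$, subject to
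\begin{gather}\label{bal}
\xi_1\xi_2=\ell,\qquad k^2\ell^2=q\prod_{j=1}^4a_jb_j.
\end{gather}
Its building blocks are
\begin{gather*}
A(z)=\prod_{j=1}^4[z/a_j],\qquad B(z)=\prod_{j=1}^4[z/b_j],\qquad U(z)=A(z)B(z),\qquad \cG(z)=z[z/\xi_1][z/\xi_2],\\
\cF(z)=Cz[z/\lambda][k/z\lambda],\qquad \Delta(z)=\cF(z)[k/z^2],\qquad \overline{\cF}(z)=\overline Cz\br z{\overline\lambda},
\end{gather*}
where $\overline{\cF}$ is fixed by the Painlev\'e evolution
\begin{gather}\label{evol}
\Delta(\xi_j)\overline{\cF}(\xi_j)[k/q\xi_j^2]=\cG(k/\xi_j)\cG(\xi_j^*)U(\xi_j),\qquad j=1,2.
\end{gather}
The equation is $Ly=0$, with
\begin{gather*}
(Ly)(z)=W_-(z)y(z/q)+W_+(z)y(qz)-R(z)y(z),\qquad R=S_1+S_2+S_3,\\
W_-(z)=A(k/z)B(z)\Delta(qz),\qquad W_+(z)=A(qz)B(z^*)\Delta(z),\\
S_1(z)=\frac{U(z)\cG(k/z)\Delta(qz)}{\cG(z)},\qquad
S_2(z)=\frac{U(z^*)\cG(qz)\Delta(z)}{\cG(z^*)},\\
S_3(z)=-\frac{\Delta(z)\Delta(qz)\overline{\cF}(z)[k/qz^2]}{\cG(z)\cG(z^*)}.
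\end{gather*}

The two sets of parameters are related by
\begin{gather}\label{dict}
a_j=q{\rm e}^{-2r\gamma_{j-1}},\qquad b_j=q{\rm e}^{-2r\gamma_{j+3}},\qquad \lambda=b_4,\qquad
\ell=p^{-1}q^3\exp\Big({-}r\sum_\mu\tilde\gamma_\mu\Big),
\end{gather}
where $\tilde\gamma=(\gamma_0,\dots,\gamma_6,\gamma_7-a_-)$. This $\ell$ satisfies~\eqref{bal}, and the other root of~\eqref{bal} is obtained by adding $\ii\pi/r$ to $\gamma_0$. We put
\[
\zeta=k/\lambda,\qquad P(z)=Cp^{-1}q^{-1}z^3\br z\lambda\,[k/z^2][k/qz^2][k/q^2z^2].
\]
As in~\cite{NRY}, the parameters are taken to be generic. For us this means that the eight points $c_0,\dots,c_3,\xi_1,\xi_2,\lambda,\zeta$ and their eight images under $*$ are pairwise incongruent. We fix the additive constant in $\Vb(\tilde\gamma;x)$ by requiring it to vanish at $z=\zeta$. Any other choice just shifts the eigenvalue.

\begin{Theorem}[\cite{NRY}]\label{main}
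Under these assumptions, let $\chi$ be any nonzero meromorphic solution of
\begin{gather}\label{gauge}
\frac{\chi(z/q)}{\chi(z)}=\frac{z^2}{k}\,\frac{A(z)}{A(k/z)}.
\end{gather}
Then we have the operator identity
\begin{gather}\label{op}
(P\chi)^{-1}\circ L\circ\chi=A_+(\tilde\gamma;x)-E,
\end{gather}
where
\begin{gather}\label{E}
E=\frac{q\,U(\zeta)}{[\zeta/\lambda]^2}\,\frac{[\lambda/\xi_1][\lambda/\xi_2]}{[\zeta/\xi_1][\zeta/\xi_2]}.
\end{gather}
\end{Theorem}

The product of the two gauge factors used in~\cite{NRY} satisfies~\eqref{gauge}. Another solution is
\[
\chi(z)=\prod_{j=1}^4\frac1{\Gamma(qz/a_j')\,\Gamma(k/za_j')},\qquad (a'_1,a'_2,a'_3,a'_4)=(pa_1,a_2,a_3,a_4),
\]
where $\Gamma$ is the elliptic gamma function, with $\Gamma(qz)=[z]\Gamma(z)$.

Section~\ref{s2} treats the shift parts of~\eqref{op}, and Section~\ref{s3} the additive parts. Section~\ref{s4} contains some consequences that the proof does not need. In particular, it shows that every complex eigenvalue occurs.

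\section{Comparison of the shift parts}\label{s2}

Define
\[
\tilde U(z)=U(z)\frac{[qz/\lambda]}{[z/\lambda]},\qquad
v(z)=\frac{\tilde U(z)}{[k/z^2][k/qz^2]},\qquad
h(z)=\frac{k}{z^2}\,\frac{\cG(k/z)}{\cG(z)}.
\]
Since $\lambda=b_4$, the function $\tilde U$ is $U$ with $b_4$ replaced by $b_4/q$. Thus~\eqref{var} and~\eqref{dict} give
\begin{gather}\label{Ut}
\tilde U(z)=\prod_{\mu=0}^7R_+(x-\ii\tilde\gamma_\mu-\ii a_-/2).
\end{gather}
Likewise $[k/qz^2]=R_+(2x+\ii a_+/2)$ and $[k/z^2]=R_+(2x+\ii a_+/2-\ii a_-)$. Hence $v(z)=V(\tilde\gamma;x)$ and $v(z^*)=V(\tilde\gamma;-x)$.

Cancelling common factors gives $\Delta(qz)/P(z)=(k/z^2)\,v(z)/U(z)$. Therefore
\begin{gather}\label{half}
\frac{W_-(z)}{P(z)}=\frac{k}{z^2}\,\frac{A(k/z)}{A(z)}\,v(z),\qquad \frac{S_1(z)}{P(z)}=v(z)h(z).
\end{gather}
The terms $W_+$ and $S_2$ are mirror images of these. Indeed, \eqref{th} yields $\Delta(k/z)=-\Delta(z)$ and $P(z^*)=-P(z)$. As $qz^*=k/z$, it follows that
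\begin{gather}\label{mirror}
\frac{W_+(z)}{P(z)}=\frac{W_-(z^*)}{P(z^*)},\qquad \frac{S_2(z)}{P(z)}=\frac{S_1(z^*)}{P(z^*)}.
\end{gather}
Using~\eqref{gauge} at $z$ and at $qz$, we get
\[
\frac{W_-(z)\chi(z/q)}{P(z)\chi(z)}=v(z),\qquad \frac{W_+(z)\chi(qz)}{P(z)\chi(z)}=v(z^*).
\]
So the shift parts of~\eqref{op} agree, and it remains to prove
\begin{gather}\label{goal}
\frac{S_1}{P}+\frac{S_2}{P}+\frac{S_3}{P}+\Vb(\tilde\gamma;x)-E=0.
\end{gather}

\section{The additive parts as residues of one function}\label{s3}

For a function $g$ with at most a simple pole at $c$, put
\[
\res_cg=\lim_{w\to c}[c/w]\,g(w).
\]
This is $\rho^{-1}$ times the usual residue in the additive variable $x$, so these residues sum to zero for an elliptic function with simple poles. By~\eqref{th},
\begin{gather}\label{quasi}
\br{pz}c=\frac{k}{pqz^2}\,\br zc .
\end{gather}
Hence $K_c(z)=\br z\zeta/\br zc$ is even and elliptic in $z$, with poles only at $c$ and $c^*$. For $c=c_n$ and $c=\xi_j$ it vanishes at $z=\zeta$, and
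\begin{gather}\label{resK}
\res_cK_c=-\frac{\br c\zeta}{[c^*/c]}.
\end{gather}

We first write out the potential. Four-term formulas of the following kind are standard~\cite{vD,KNS}:
\begin{gather}\label{Vb}
\Vb(\tilde\gamma;x)=\sum_{n=0}^3\frac{\kappa_n\tilde U(c_n)}{2\br{c_n}\zeta}\,K_{c_n}(z),\qquad
\kappa_0=\kappa_1=1,\quad \kappa_2=\kappa_3=-p^3\ell/k.
\end{gather}
To check this one, note that by~\eqref{Ut} and evenness, definition~\eqref{rhon} says
\[
\res_{c_n}\Vb=-\frac{\delta_n\tilde U(c_n)}{2[1/q]},
\]
where $\delta_2=\delta_3=p^3\ell/qk$ by~\eqref{dict}. By~\eqref{resK} the sum in~\eqref{Vb} has the same residues, because $[c_n^*/c_n]$ equals $[1/q]$ for $n=0,1$ and $[p/q]=-q[1/q]$ for $n=2,3$. It also vanishes at $\zeta$, as required.

Now fix a generic $z$, and consider the function of $w$ given by
\begin{gather}\label{Phi}
\Phi(w)=f(w)K_w(z),\qquad f(w)=\frac{\tilde U(w)\,h(w)}{[k/w^2]\,\br w\zeta}.
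\end{gather}
By~\eqref{th} and~\eqref{bal}, the substitution $w\mapsto pw$ multiplies its factors as follows:
\[
\begin{array}{ccccc}
\tilde U(w)&h(w)&[k/w^2]&\br w\zeta&\br zw\\[4pt]
\dfrac{k^2\ell^2}{q^2w^8}&\dfrac{k^2}{p^6\ell^2}&\dfrac{k^2}{p^3w^4}&\dfrac{k}{pqw^2}&\dfrac{k}{p^2qw^2}
\end{array}
\]
The first two multipliers have the same product as the last three, so $\Phi$ is elliptic. The zero of $\br w\zeta$ at $\zeta^*=\lambda/q$ is cancelled by $\tilde U$. This leaves at most nine poles, all simple. We claim that they contribute as follows:
\[
\begin{array}{c|ccccc}
\text{poles}&z&z^*&\xi_1,\ \xi_2&c_0,\ c_1,\ c_2,\ c_3&\zeta\\[2pt]\hline
\text{sum of residues}&S_1/P&S_2/P&S_3/P&\Vb(\tilde\gamma;x)&-E\rule{0pt}{12pt}
\end{array}
\]
Given this table, the residue theorem is precisely~\eqref{goal}.

\medskip
\noindent{\it The poles $z$ and $z^*$.} By~\eqref{half},
\begin{gather}\label{S1f}
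\res_z\Phi=f(z)\,\frac{\br z\zeta}{[z^*/z]}=v(z)h(z)=\frac{S_1(z)}{P(z)}.
\end{gather}
Since $\Phi$ is unchanged under $z\mapsto z^*$, \eqref{mirror} gives $\res_{z^*}\Phi=S_2(z)/P(z)$.

\medskip
\noindent{\it The poles $\xi_1$ and $\xi_2$.} Up to constant factors, the functions $\cF(z)\cF(qz)$ and $\cG(z)\cG(z^*)$ are $z^2\br z\lambda\br z\zeta$ and $\br z{\xi_1}\br z{\xi_2}$. So $S_3/P$ is a constant multiple of
\[
\frac{\br z\zeta\br z{\overline\lambda}}{\br z{\xi_1}\br z{\xi_2}}.
\]
A holomorphic function on $\C^*$ with the multiplier in~\eqref{quasi} is determined by two consecutive Laurent coefficients. The functions $\br z{\xi_1}$ and $\br z{\xi_2}$ are independent, so $\br z{\overline\lambda}$ is a linear combination of them. Hence
\begin{gather}\label{S3K}
S_3/P=m_1K_{\xi_1}(z)+m_2K_{\xi_2}(z)
\end{gather}
for some constants $m_1$, $m_2$. The evolution equation~\eqref{evol} says that $S_1+S_3$ has no pole at $\xi_j$, and $P(\xi_j)\ne0$. Comparing~\eqref{S1f} with~\eqref{resK}, we find $m_j=\res_{\xi_j}f$. Thus the two terms in~\eqref{S3K} are $\res_{\xi_1}\Phi$ and $\res_{\xi_2}\Phi$.

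\medskip
\noindent{\it The poles $c_n$.} For $n=0,1$ we have $k/c_n=c_n$, so $h(c_n)=1$, and $1/[k/w^2]=1/[c_n^2/w^2]$ has residue $1/2$. For $n=2,3$ we have $k/c_n=pc_n$. Then $\cG(pw)=(p\ell/w^2)\cG(w)$ gives $h(c_n)=p^3\ell/k$, and $1/[k/w^2]=1/[w^2/c_n^2]$ has residue $-1/2$. In both cases $h(w)/[k/w^2]$ has residue $\kappa_n/2$, so $\res_{c_n}\Phi$ is the $n$th term of~\eqref{Vb}.

\medskip
\noindent{\it The pole $\zeta$.} Since $K_\zeta=1$, we have $\res_\zeta\Phi=\res_\zeta f=-v(\zeta)h(\zeta)$. By~\eqref{th} and $k=\lambda\zeta$,
\[
v(\zeta)=\frac{q\,U(\zeta)}{[\lambda/\zeta]^2},\qquad
h(\zeta)=\frac{\lambda^2}{\zeta^2}\,\frac{[\lambda/\xi_1][\lambda/\xi_2]}{[\zeta/\xi_1][\zeta/\xi_2]},
\]
and their product is~\eqref{E}.

\medskip
This proves~\eqref{goal}, and with it Theorem~\ref{main}.\qed

\section{Further consequences}\label{s4}

We begin with the assumptions on the parameters. The choice $k=pq^2$ is only a normalization. Multiply $z$, $a_j$, $b_j$, $\lambda$, $\overline\lambda$, $\xi_j$ by $t$, and $k$, $\ell$ by $t^2$. This preserves all theta factors, \eqref{bal} and~\eqref{evol}, and it multiplies $W_\pm$ and $R$ by $t$. Hence the correspondence holds for every $k$ after a translation of $x$.

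The genericity assumption can be relaxed by continuity. In the two-dimensional space used for~\eqref{S3K}, the function $\overline{\cF}(z)/z$ is the unique element whose values at $\xi_1$, $\xi_2$ are those prescribed by~\eqref{evol}. So $R$ is meromorphic in the parameters. The statement that $R/P+\Vb$ is independent of $x$ therefore persists wherever $R$ and $\Vb$ have limits, for any normalization of $\Vb$.

The specialization $\lambda=b_4$, on the other hand, has a visible role. For generic $\lambda$ the function $\Phi$ is still elliptic, but $\tilde U$ gives it a tenth pole at $w=\lambda$. This adds to the residue sum a nonzero multiple of $U(\lambda)K_\lambda(z)$, which disappears exactly when $\lambda$ is congruent to one of the $a_j$, $b_j$.

Next we determine the range of the eigenvalue. Assume that $U(\zeta)\ne0$ and that $\ell$ is not congruent to $k$. With $\xi_2=\ell/\xi_1$, formula~\eqref{E} is an elliptic function of $\xi_1$ of order two, invariant under $\xi_1\mapsto\ell/\xi_1$. Its zeros are $\lambda$, $\ell/\lambda$ and its poles are $\zeta$, $\ell/\zeta$. Consequently every $E\in\C$ arises from exactly one unordered pair $\{\xi_1,\xi_2\}$ modulo $p^\Z$. At the finitely many nongeneric pairs with finite $E$, we understand $R=P(E-\Vb)$ as a limit. This confirms the expectation in~\cite[Section~3]{NRY} that all complex eigenvalues occur.

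The same argument qualifies a remark on real eigenvalues in~\cite[Section~4]{NRY}. For positive $r$, $a_\pm$ and real $\gamma$, the eigenvalue is real both for $\xi_1>0$ and for $\xi_1<0$, and the two sets of values are disjoint. So positive $\xi_1$ alone (real $\phi_1$ in the notation used there) does not produce all real eigenvalues.

Finally, we explain why a method for kernel identities applies here. The even function
\[
\cS(z)=\prod_{j=1}^2\Gamma(qz/p\xi_j)\,\Gamma(qz^*/p\xi_j)
\]
satisfies $\cS(z/q)=h(z)\cS(z)$, and hence $\cS(qz)=h(z^*)\cS(z)$. On writing $\xi_{1,2}=\sqrt\ell\,{\rm e}^{\pm2\ii rx'}$, it becomes Ruijsenaars' kernel function for $A_+(\tilde\gamma;x)$ with dual variable $x'$, cf.~\cite[Section~1]{R15}. By~\eqref{half} and~\eqref{mirror}, the identity~\eqref{goal} can be restated as
\[
\big(A_+(\tilde\gamma;x)-E\big)\cS=-(S_3/P)\,\cS .
\]
Thus the Painlev\'e variable $\xi_1$ is the dual variable of the kernel function, and the evolved function $\overline{\cF}$ appears as a factor when $A_+-E$ acts on this kernel.

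\begin{thebibliography}{99}

\bibitem{vD} van Diejen J.F., Integrability of difference Calogero--Moser systems, {\it J.~Math. Phys.} {\bf 35} (1994), 2983--3004.

\bibitem{KNS} Komori Y., Noumi M., Shiraishi J., Kernel functions for difference operators of Ruijsenaars type and their applications, {\it SIGMA} {\bf 5} (2009), 054, arXiv:0812.0279.

\bibitem{LO} Levin A., Olshanetsky M., Painlev\'e--Calogero correspondence, arXiv:alg-geom/9706010.

\bibitem{NRY} Noumi M., Ruijsenaars S., Yamada Y., The elliptic Painlev\'e Lax equation vs.\ van Diejen's 8-coupling elliptic Hamiltonian, {\it SIGMA} {\bf 16} (2020), 063, arXiv:1903.09738.

\bibitem{NTY} Noumi M., Tsujimoto S., Yamada Y., Pad\'e interpolation for elliptic Painlev\'e equation, in Symmetries, Integrable Systems and Representations, Springer, London, 2013, 463--482, arXiv:1204.0294.

\bibitem{RR} Rains E., Ruijsenaars S., Difference operators of Sklyanin and van Diejen type, {\it Comm. Math. Phys.} {\bf 320} (2013), 851--889, arXiv:1203.0042.

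\bibitem{R15} Ruijsenaars S.N.M., Hilbert--Schmidt operators vs.\ integrable systems of elliptic Calogero--Moser type~IV. The relativistic Heun (van Diejen) case, {\it SIGMA} {\bf 11} (2015), 004, arXiv:1404.4392.

\bibitem{Sakai} Sakai H., Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, {\it Comm. Math. Phys.} {\bf 220} (2001), 165--229.

\bibitem{Taka} Takasaki K., Painlev\'e--Calogero correspondence revisited, {\it J.~Math. Phys.} {\bf 42} (2001), 1443--1473, arXiv:math/0004118.

\bibitem{Take} Takemura K., Degenerations of Ruijsenaars--van Diejen operator and $q$-Painlev\'e equations, {\it J.~Integrable Syst.} {\bf 2} (2017), xyx008, arXiv:1608.07265.

\bibitem{WW} Whittaker E.T., Watson G.N., A course of modern analysis, 4th ed., Cambridge University Press, Cambridge, 1927.

\bibitem{Y17} Yamada Y., An elliptic Garnier system from interpolation, {\it SIGMA} {\bf 13} (2017), 069, arXiv:1706.05155.

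\end{thebibliography}

\end{document}
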